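# The Logarithmic Cost of Stable Approximation for Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yoshida showed that satisfiable Boolean CSPs of bounded width can be $(1-\varepsilon)$-approximated with average sensitivity $O(\varepsilon^{-1}\log n)$, and that all other Boolean CSPs need $\Omega(n)$. They asked whether the logarithm is necessary and whether the dichotomy holds over larger domains. We prove the following.

- The logarithm is necessary up to a factor $\log\log n$. Approximate $2$-coloring needs average sensitivity $\Omega(\varepsilon^{-1}\log n/\log\log n)$, even on bipartite graphs of bounded degree. The Boolean dichotomy thus refines to a trichotomy: bounded, $\widetilde\Theta(\log n)$, or linear.
- Over every finite domain, bounded width gives average sensitivity $O(\varepsilon^{-1}\log(2/\varepsilon)\log n)$, and all other languages need $\Omega(n)$.
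- The dependence on $n$ in this upper bound is optimal. A bounded-width language on three elements needs $\Omega(\varepsilon^{-1}\log n)$.

## 1 Introduction

A constraint satisfaction problem (CSP) is specified by a finite language $\Gamma$ of relations on a finite domain. A long line of work classifies algorithmic properties of CSPs in terms of $\Gamma$. Wang and Yoshida [WY] recently did this for *stability*, measured by average sensitivity [VY]: the average change in an algorithm's output when a random constraint is deleted.

**Stable approximability.** Consider algorithms that violate at most an $\varepsilon$-fraction of the constraints of every satisfiable instance, in expectation. Let $S_\Gamma(n,\varepsilon)$ be the best bound on average sensitivity that such an algorithm can guarantee on satisfiable instances with $n$ variables. For Boolean $\Gamma$, it is proved in [WY] that $S_\Gamma(n,\varepsilon)=O(\varepsilon^{-1}\log n)$ under bounded width. Otherwise it is linear in $n$ for some fixed $\varepsilon$. That paper leaves two natural questions open.

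> *Is the factor $\log n$ necessary for bijunctive languages?*
>
> *What is the classification over non-Boolean domains?*

### 1.1 Our Results

Our first result shows that the logarithm can at best be improved by a factor $\log\log n$.

**Theorem 1.1 (Trichotomy for Boolean languages).** *For every finite Boolean language $\Gamma$ and every sufficiently small fixed $\varepsilon>0$, exactly one of the following holds.*

1. *$\Gamma$ is $0$-valid, $1$-valid, Horn or dual-Horn, and $S_\Gamma(n,\varepsilon)=O(1)$.*
2. *$\Gamma$ is bijunctive but none of the above, and $\Omega(\log n/\log\log n)\le S_\Gamma(n,\varepsilon)\le O(\log n)$.*
3. *$\Gamma$ lacks bounded width, and $S_\Gamma(n,\varepsilon)=\Omega(n)$ for infinitely many $n$.*

*For $2$-coloring the lower bound is $\Omega(\varepsilon^{-1}\log n/\log\log n)$, uniformly for $n^{-1/2}\le\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ is a constant.*

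The upper bounds and item 3 are from [WY]. The new part is the lower bound in item 2, stated formally as Theorem 3.2. It also applies, over any domain, to every language that contains equality and lacks a symmetric polymorphism of some arity.

Our second result covers all finite domains, with the optimal dependence on $n$.

**Theorem 1.2 (Dichotomy over finite domains).** *Let $\Gamma$ be a finite language over a finite domain.*

1. *If $\Gamma$ has bounded width, then $S_\Gamma(n,\varepsilon)=O(\varepsilon^{-1}\log(2/\varepsilon)\log n)$ for all $n\ge2$ and $\varepsilon\in(0,1]$.*
2. *Otherwise, there is $\varepsilon_\Gamma>0$ with $S_\Gamma(n,\varepsilon_\Gamma)=\Omega(n)$ for infinitely many $n$.*

**Theorem 1.3 (Tightness).** *There are a bounded-width language $\Gamma_3$ on three elements and a constant $\varepsilon_0>0$ such that $S_{\Gamma_3}(n,\varepsilon)=\Omega(\varepsilon^{-1}\log n)$ for all large $n$ and all $n^{-1/2}\le\varepsilon\le\varepsilon_0$.*

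The lower bounds hold against computationally unbounded algorithms. The algorithm behind Theorem 1.2 runs in polynomial time, given exact uniform random numbers. We do not close the factor $\log\log n$ in Theorem 1.1, or the factor $\log(2/\varepsilon)$ between Theorems 1.2 and 1.3.

### 1.2 Technical Overview

**Lower bounds.** Our hard instances are built on a cube of dimension $d=\Theta(\log n)$. Call the edges in direction $i$ the $i$th *wall*. A wall holds a $1/d$ fraction of the edges and fixes the relative colors of two halves of the graph. An approximation algorithm must respect most intact walls, and it cannot respect an erased one. Suppose we can erase a wall in time $T$ while deleting each constraint at rate at most one. Attacking many walls in parallel then gives average sensitivity $\Omega(d/T)$.

Deleting only the wall's own edges takes time $\Theta(d)$, which gives nothing. Instead, we disconnect the surviving wall edges from the rest of the graph. As survivors become rarer, we can afford to thin larger balls around them. The radius doubles in every round, so $O(\log d)$ rounds suffice. With a third domain value, a wall can be controlled by the non-bipartiteness of a high-girth graph, and one round suffices.

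**Upper bound.** For each variable $v$ and each set $B$ of values, we record the first pair $(u,b)$, in a random order, such that $u=b$ forces $v\in B$. Under bounded width, these records can be rounded to a solution one variable at a time. To keep the records stable, we test forcing and feasibility in different random subinstances, at $O(\log(2/\varepsilon))$ scales.

### 1.3 Related Work

The closest work is [WY]. Its bijunctive algorithm builds on exponential-shift clustering [MPX]. From [WY] we take random retention thresholds, the use of a larger subinstance to test feasibility, and the counting of record changes. Our records are min-wise hashes [Bro].

Exact $2$-coloring needs linear average sensitivity [VY]. For approximate $2$-coloring, Yoshida and Zhang [YZ] proved a worst-case sensitivity bound of $\Omega(1/\varepsilon)$ when $\varepsilon=O(n^{-1/2})$. For fixed $\varepsilon$, we know of no earlier lower bound on bipartite graphs that grows with $n$. Without the satisfiability promise, polynomial worst-case lower bounds are known [FY]. Theorem 1.2(2) uses the method of locally testable codes from [YZ], as does the Boolean case in [WY].

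Our algebraic tool is Brady's theory of stable subalgebras [Bra]. Yoshida [Yos] has also used it, to test bounded-width CSPs.

## 2 Preliminaries and Notation

### 2.1 CSPs and Average Sensitivity

Throughout, $\Gamma$ is a finite set of nonempty relations of arity at most $r_\Gamma$ on a finite domain $\Sigma$. Implicit constants may depend on $\Gamma$. An instance $\mathcal I=(V,\mathcal C)$ has a multiset $\mathcal C$ of constraints. For a randomized algorithm $\mathcal A$, put
$$w(\mathcal I,c)=W_1\big(\mathrm{Law}(\mathcal A(\mathcal I)),\mathrm{Law}(\mathcal A(\mathcal I-c))\big),\qquad \mathrm{ASens}(\mathcal A,\mathcal I)=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}w(\mathcal I,c).$$
Here $W_1$ is the Wasserstein distance for the unnormalized Hamming metric $d_{\mathrm H}$, and $\mathrm{ASens}=0$ if $\mathcal C$ is empty. In lower bounds we pad instances with isolated variables to reach exactly $n$ variables.

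A *pp formula* is an existentially quantified conjunction of constraints from $\Gamma$. Our pp formulas never contain equality atoms unless equality belongs to $\Gamma$. A *polymorphism* is a map $\Sigma^S\to\Sigma$, with $S$ finite, that preserves every relation of $\Gamma$.

### 2.2 Bounded Width

A language has *bounded width* if local consistency checking decides its CSP. We use the following known results.

**Theorem 2.1** ([BK, BOP]; see [BKW]).

1. *Suppose that for every $k\ge3$, $\Gamma$ has an idempotent $k$-ary polymorphism whose value on $(x,\dots,x,y,x,\dots,x)$ does not depend on the position of $y$. Then $\Gamma$ has bounded width.*
2. *If $\Gamma$ lacks bounded width, then for some prime $p$ one can assign to each polymorphism $f:\Sigma^S\to\Sigma$ a vector $\xi(f)\in\mathbb F_p^S$ with coordinate sum $1$, so that the following holds. If $\pi:S\to S'$ and $f'(\mathbf a)=f(\mathbf a\circ\pi)$, then $\xi(f')_{s'}=\sum_{s\in\pi^{-1}(s')}\xi(f)_s$.*

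**Theorem 2.2** (Brady [Bra, Section 3.15, especially Theorem 3.15.6]). *Let $\Gamma$ be a core of bounded width, and let $\mathbf A$ be the algebra of its idempotent polymorphisms. On the finite algebras in the variety of $\mathbf A$ there is a reflexive and transitive relation "$B$ is a stable subalgebra of $C$", between algebras $C$ and nonempty subalgebras $B$, such that:*

- (S1) *images and preimages of stable subalgebras under surjective homomorphisms are stable;*
- (S2) *finitely many pairwise intersecting stable subalgebras of an algebra have a nonempty, stable intersection;*
- (S3) *every algebra has a one-element stable subalgebra.*

This use of the word "stable" is unrelated to sensitivity.

### 2.3 Simultaneous Deletions

All our lower bounds use one lemma, in the spirit of the Margulis–Russo formula.

Let $\mathcal J$ be a random satisfiable instance on a fixed set of $n$ variables, with at most $m$ constraints. Let $f_1,\dots,f_d$ be real functions on assignments that change by at most $1/\Lambda$ when one variable changes. They may depend on the randomness defining $\mathcal J$.

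Give each constraint $c$ an independent rate-one exponential clock $\zeta_c$. For $\tau\in[0,T]^d$, let $x_c(\tau)\ge0$ be an *exposure*, which may depend on the randomness defining $\mathcal J$ and on the clocks. We require the following.

- (a) In each coordinate, $x_c$ is continuous and piecewise linear, with slopes $0$ and $1$.
- (b) At each $\tau$, at most one left derivative $\partial_ix_c(\tau)$ is nonzero. We put $\partial_ix_c=0$ when $\tau_i=0$.
- (c) Moving $\zeta_c$ from one value in $(x_c(\tau),\infty]$ to another changes no exposure at any $\tau'\le\tau$.

Let $\mathcal I(\tau)$ consist of the constraints with $\zeta_c>x_c(\tau)$. Draw the $\tau_i$ independently, each uniform on $[0,T]$ with probability $\eta\le1/2$ and equal to $0$ otherwise. Put $y=\mathcal A(\mathcal I(\tau))$.

**Lemma 2.3.** *If $\mathcal A$ has average sensitivity at most $K$ on satisfiable instances with $n$ variables, then*
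$$\sum_{i=1}^d\Big(\mathbb E[f_i(y)\mid\tau_i=0]-\mathbb E[f_i(y)\mid\tau_i=T]\Big)\le\frac{Tm}{\eta\Lambda}\,K .$$

*Proof.* Fix $i$, $\mathcal J$ and the other coordinates of $\tau$, and let $t=\tau_i$ run from $0$ to $T$. Almost surely, constraints disappear one at a time. Deleting $c$ from $\mathcal I$ changes the mean of $f_i(\mathcal A(\mathcal I))$ by at most $w(\mathcal I,c)/\Lambda$.

Mark with a star the run in which $\zeta_c=\infty$. By (c), the constraint $c$ is present at time $t$ exactly when $\zeta_c>x_c^*(t)$, and then the two runs agree up to time $t$. The starred run is independent of $\zeta_c$. So the expected cost $w$ paid for deleting $c$ is
$$\mathbb E\int_0^T\partial_ix^*_c\,e^{-x_c^*}\,w(\mathcal I^*(t),c)\,dt=\int_0^T\mathbb E\big[\mathbf 1_{c\in\mathcal I(t)}\,\partial_ix_c\;w(\mathcal I(t),c)\big]\,dt .$$
Sum over $c$ and average over what was fixed. Since $\tau_i$ has density $\eta/T$ on $(0,T]$, the $i$th term of the lemma is at most
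$$\frac{T}{\eta\Lambda}\,\mathbb E\sum_{c\in\mathcal I(\tau)}\partial_ix_c(\tau)\,w(\mathcal I(\tau),c).$$
Now sum over $i$, using (b) and $\sum_cw(\mathcal I(\tau),c)\le mK$. ∎

## 3 Trichotomy for Boolean Languages

This section proves the lower bound in Theorem 1.1. We first isolate the property of $\Gamma$ that it uses.

**Definition 3.1.** A *twist gadget of size $a$* consists of:

- a group $\mathcal G$ of permutations of a finite set $X$;
- a nonempty $\mathcal G$-invariant relation $P\subseteq\Sigma^X$, defined by a pp formula, with no tuple fixed by all of $\mathcal G$;
- for each $g\in\mathcal G$, a pp formula $\lambda_g(\phi,\psi)$ with exactly $a$ atoms which, for $\phi,\psi\in P$, holds if and only if $\psi=g\phi$.

For $2$-coloring, take $X=\{1,2\}$ and $P=\{01,10\}$. The formulas $\phi_2\ne\psi_1$ and $\phi_1\ne\psi_1$ serve for the identity and the swap, so $a=1$. If $\Gamma$ contains equality and has no symmetric polymorphism of arity $k$, take for $P$ the set of $k$-ary polymorphisms, with $\mathcal G$ permuting their arguments.

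**Theorem 3.2.** *If $\Gamma$ has a twist gadget of size $a$, then there is $\varepsilon_0>0$ such that for all large $n$ and all $n^{-1/2}\le\varepsilon\le\varepsilon_0$,*
$$S_\Gamma(n,\varepsilon)=\Omega\Big(\varepsilon^{-1/a}\,\frac{\log n}{\log\log n}\Big).$$
*For $2$-coloring, the hard instances are simple bipartite graphs of bounded degree.*

### 3.1 Construction of the Hard Instance

Fix constants $\Delta\ge2$ and $h>0$ such that every large $d$ admits a graph $H$ on $[d]$ with degrees below $\Delta$ and with $|\partial S|\ge h\min(|S|,d-|S|)$ for all $S\subseteq[d]$.

Let $G$ be the replacement product of the $d$-cube with $H$. It has $N=d2^d$ vertices $(v,j)\in\{0,1\}^d\times[d]$, a copy of $H$ on each set $\{v\}\times[d]$, and *wall edges* joining $(v,i)$ to $(v+e_i,i)$. Put $W_i=\{0,1\}^d\times\{i\}$. For $u=(v,j)$, put $u^i=(v+e_i,j)$. Every path from $u$ to $u^i$ meets $W_i$.

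**Lemma 3.3.** *If a labeling $z$ of $V(G)$ differs across $b$ edges, then*
$$\frac1d\sum_{i=1}^d|\{u:z_u\ne z_{u^i}\}|\le(4/h+2)\,b .$$

*Proof.* Within one copy of $H$, sum over the label classes $S$. The number of ordered pairs with different labels is $\sum_S|S|(d-|S|)\le(d/h)\sum_S|\partial S|$. This is $2d/h$ times the number of cut edges in the copy.

If the labels of $(v,j)$ and $(v+e_i,j)$ differ, then two consecutive labels differ in the sequence $(v,j),(v,i),(v+e_i,i),(v+e_i,j)$. Over all $(i,v,j)$, each ordered pair inside a copy is used twice and each wall edge $2d$ times. ∎

Let $\eta>0$ be a small constant. Assume $\varepsilon\le\eta$, and put $L=\lfloor\eta/\varepsilon\rfloor$. Replace each edge of $G$ by a path of $L$ edges. Attach to each $u\in V(G)$ a *tail*, which is a path through $L$ new vertices $u_1,\dots,u_L$. We call the vertices and edges of the resulting graph *nodes* and *links*.

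**Definition 3.4 (Hard instance).** Choose $\gamma_w\in\mathcal G$ uniformly and independently for all nodes $w$. In the instance $\mathcal J$:

- each node $w$ has a tuple $\mathbf y_w$ of variables indexed by $X$, constrained by the formula for $P$;
- each link $ww'$, with a fixed orientation, carries the atoms of $\lambda_{\gamma_{w'}\gamma_w^{-1}}(\mathbf y_w,\mathbf y_{w'})$.

Existential variables are private to their node or link. They are reserved and named independently of $\gamma$.

The instance has $O(NL)$ variables and $m=O(NL)$ constraints. For any $\phi\in P$, setting $\mathbf y_w=\gamma_w\phi$ extends to a solution.

Given an assignment $y$, put $z_w=\gamma_w^{-1}\mathbf y_w$. If $y$ satisfies the constraints of a link $ww'$ and of both its nodes, then $z_w=z_{w'}\in P$. Our test functions are
$$f_i(y)=\frac1{NL}\,\big|\{(u,l)\in V(G)\times[L]:\ z_{u_l}=z_{(u^i)_l}\in P\}\big| ,$$
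for which we may take $\Lambda=NL/2$.

### 3.2 Isolating a Wall

Only constraints on links of subdivided edges will be exposed. All $aL$ such constraints of one edge of $G$ share an exposure. A link is *erased* when all its $a$ constraints have been deleted. An edge of $G$ is *open* if none of its links is erased.

Put $q=1/(2\Delta^3)$, and define $t_0$ by
$$\big(1-(1-e^{-t_0})^a\big)^L=q .$$
Then $(1-e^{-t_0})^a\le\min\{1-q,\ln(1/q)/L\}$, so $t_0=O(L^{-1/a})$. Call an edge *resistant* if it would still be open at exposure $t_0$. Edges are resistant independently, each with probability $q$.

**Definition 3.5 (Attack on wall $i$).** Put $W_{i,0}=W_i$ and $k^*=\lceil\log_2d\rceil$. For $k=0,\dots,k^*$:

- let $Z_{i,k}$ be the set of edges of $G$ with an endpoint at distance less than $2^k$ from $W_{i,k}$;
- let $W_{i,k+1}$ consist of the vertices of $W_{i,k}$ at which a self-avoiding path of $2^k$ resistant edges starts.

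Put $Z_i=\bigcup_kZ_{i,k}$ and $T=(k^*+1)t_0$. If $k$ is the first index with $e\in Z_{i,k}$, put $x_{i,e}(t)=\min\{t_0,(t-kt_0)_+\}$. If $e\notin Z_i$, put $x_{i,e}=0$. The exposure of $e$ is
$$x_e(\tau)=\max_ix_{i,e}(\tau_i).$$

Condition (a) is clear. Condition (b) holds because a nonzero left derivative $\partial_ix_e$ requires $i$ to be the unique maximizer.

For (c), note that $W_{i,k+1}$ is determined by $W_{i,k}$ and by which edges of $Z_{i,k}$ are resistant. It affects $x_{i,e}(t)$ only for $t>(k+1)t_0$, when all those edges have exposure $t_0$. Moving a clock within $(t_0,\infty]$ does not affect resistance. So (c) follows by induction on $k$.

**Lemma 3.6.** *We have $\mathbb E|Z_i|\le2\Delta2^d$. If $\tau_i=T$, the expected number of vertices of $G$ joined to $W_i$ by open edges is at most $5\Delta2^d$.*

*Proof.* Clearly $|Z_{i,0}|\le\Delta2^d$. Let $r=2^k$. By counting paths, a vertex of $W_i$ lies in $W_{i,k+1}$ with probability at most $(\Delta q)^r$. It then contributes at most $\Delta^{2r+1}$ edges to $Z_{i,k+1}$. Hence
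$$\mathbb E|Z_{i,k+1}|\le2^d\Delta(\Delta^3q)^r=2^d\Delta2^{-r},$$
and summing over $k$ proves the first claim.

The set $W_{i,k^*+1}$ is nonempty with probability at most $2^d(\Delta q)^d=\Delta^{-2d}$. Suppose it is empty. Then each $u\in W_i$ lies in $W_{i,k}\setminus W_{i,k+1}$ for some $k\le k^*$. When $\tau_i=T$, every open edge of $Z_{i,k}$ is resistant. So no open path from $u$ reaches distance $2^k$, and every vertex in the open component of $u$ is an endpoint of an edge of $Z_i$. The expected count is therefore at most $2\,\mathbb E|Z_i|+N\Delta^{-2d}\le5\Delta2^d$. ∎

### 3.3 Proof of the Lower Bound

*Proof of Theorem 3.2.* Let $\mathcal A$ be a $(1-\varepsilon)$-approximation algorithm with average sensitivity at most $K$. Draw $\tau$ and $y$ as in Lemma 2.3.

*Intact walls.* Let $\nu$ be the number of constraints of $\mathcal I(\tau)$ that $y$ violates. Then $\mathbb E\nu\le\varepsilon m=O(\eta N)$.

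If $z_u\ne z_{u'}$ for an edge $uu'$ of $G$, then either this edge lies in some $Z_j$ with $\tau_j>0$, or a constraint on one of its links or nodes is violated. By Lemma 3.6, the expected number of such edges is at most $2\Delta\eta N+\Delta\,\mathbb E\nu=O(\eta N)$.

For all but $\nu$ vertices $u$, we have $z_{u_l}=z_u\in P$ for every $l$. Therefore
$$1-f_i(y)\le\big(|\{u:z_u\ne z_{u^i}\}|+2\nu\big)/N .$$
Lemma 3.3 now gives $\frac1d\sum_i\mathbb E[1-f_i]=O(\eta)$. Since $f_i\le1$ and $\Pr[\tau_i=0]\ge1/2$, a small enough $\eta$ ensures
$$\frac1d\sum_i\mathbb E[f_i\mid\tau_i=0]\ge0.9 .$$

*Erased walls.* Set $\tau_i=T$, and condition on $\tau$ and the clocks. This determines the erased links and leaves $\gamma$ uniform. Suppose that $u$ is not joined to $W_i$ by open edges. Then $u_l$ and $(u^i)_l$ lie in different components of the graph of non-erased links.

Choose $g\in\mathcal G$ uniformly, and replace $\gamma_w$ by $\gamma_wg$ throughout the component of $u_l$. This preserves both the law of $\gamma$ and the instance $\mathcal I(\tau)$. It replaces $z_{u_l}$ by $g^{-1}z_{u_l}$ and fixes $z_{(u^i)_l}$. Every orbit in $P$ has at least two elements, so the pair $(u,l)$ is counted in $f_i$ with probability at most $1/2$. By Lemma 3.6,
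$$\mathbb E[f_i\mid\tau_i=T]\le1/2+5\Delta/d .$$

For large $d$, Lemma 2.3 gives $0.3\,d\le TmK/(\eta\Lambda)=O(TK)$. Thus $K=\Omega(L^{1/a}d/\log d)$. Take the largest $d$ for which $\mathcal J$ has at most $n$ variables. As $L\le\sqrt n$, we have $d=\Theta(\log n)$. The statement about $2$-coloring is immediate from its gadget. ∎

*Proof of Theorem 1.1.* By [WY] and Theorem 3.2, it suffices to find a twist gadget when $\Gamma$ is not $0$-valid, $1$-valid, Horn or dual-Horn. For such $\Gamma$, neither a constant nor $\wedge$ nor $\vee$ is a polymorphism.

It follows that no binary polymorphism $g$ is commutative. Indeed, $g(x,x)$ cannot be constant. If $g(x,x)=x$, then $g$ is $\wedge$ or $\vee$. If $g(x,x)=\neg x$, then $\neg g$ is a polymorphism equal to $\wedge$ or $\vee$.

A polymorphism with $f(\mathbf a)=f(\neg\mathbf a)$ for some $\mathbf a$ would yield a commutative binary one by identifying variables. So every polymorphism preserves disequality. By the standard Galois correspondence [BKW], disequality is pp-definable over $\Gamma$ and equality. The equality atoms can be removed by identifying variables, since this never merges the two free variables. Substitute this definition into the gadget for $2$-coloring. ∎

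## 4 Dichotomy over Arbitrary Finite Domains

### 4.1 Proof of the Upper Bound

Let $\Gamma$ have bounded width. We may replace it by its core. This keeps the same satisfiable instances, and a constraint satisfied in the core is satisfied in $\Gamma$. Let $\mathbf A$ be as in Theorem 2.2.

#### 4.1.1 Rounding Profiles

Fix the variable set $V$ and a finite linear order $M$. A *profile* is a triple $(v,A,\kappa)$. Here $v\in V$, $A$ is a nonempty subalgebra of $\mathbf A$, and $\kappa$ maps the nonempty subsets of $A$ to $M$ so that disjoint sets get different values.

Consider profiles $(v_j,A_j,\kappa_j)$ for $1\le j\le k\le r_\Gamma$, with distinct $v_j$. A subalgebra $R\le\mathbf A^k$ is *compatible* with them if its $j$th projection is $A_j$ for each $j$, and
$$\kappa_{j'}\big(\{a_{j'}:\mathbf a\in R,\ a_j\in B\}\big)\le\kappa_j(B)\qquad\text{for all }j\ne j'\text{ and }\emptyset\ne B\subseteq A_j .\tag{1}$$

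**Lemma 4.1.** *There is a map $\rho$ from profiles to $\Sigma$ that sends every tuple of profiles into every relation compatible with it.*

This is essentially a case of Brady's theorem on weakly consistent instances [Bra, Section 3.15], and the Helly-type reductions below follow his approach. We give a full derivation from Theorem 2.2.

*Proof.* Form an instance whose variables are the profiles $x$, with their domains $A_x$, and whose constraints are the compatible relations. A *walk* is a sequence of steps, each between two coordinates of a constraint. For a set $B$ of values at its start, write $B+p$ for the set of values reachable along the walk $p$.

Choose stable subalgebras $A'_x$ of $A_x$ so that each constraint, restricted to these sets, still projects onto each of them. Choose them inclusion-minimal. Write $+'$ for propagation in the restricted instance. By (S1), both $+$ and $+'$ send stable sets to stable sets. It suffices to show that every $A'_x$ is a singleton.

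*Claim 1. Let $p$ be a walk from $x$ to $x'$, let $B$ be stable in $A'_x$, and let $\{b\}$ be stable in $A_{x'}$. If $b\in(B+p)\cap A'_{x'}$, then $b\in B+'p$.*

Consider the algebra of all sequences of constraint tuples that realize $p$. Three sets of sequences are stable in it by (S1) and (S2): those inside the restricted instance, those starting in $B$, and those ending at $b$. They intersect pairwise, so (S2) proves the claim.

Suppose that some $A'_x$ is not a singleton. Consider the pairs $(x,B)$ with $B$ a proper stable subalgebra of $A'_x$. Such pairs exist by (S3). Draw an arc between two pairs if one step of $+'$ leads from the first to the second. Let $\mathcal S$ be a strongly connected component with no outgoing arc.

*Claim 2. If $(x,B),(x,C)\in\mathcal S$, then $B\cap C\ne\emptyset$.*

Take walks with $B+'p=C$ and $C+'q=B$. Let $r$ be a positive repetition of the walk $pq$ that acts idempotently on subsets of $A_x$ under $+$. Put $B^*=B+r$ and $C^*=B^*+p$.

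Each of $B^*$ and $C^*$ is obtained from the other along a walk. So $\kappa_x(B^*)=\kappa_x(C^*)$ by (1), and the two sets intersect. They also contain $B$ and $C$ respectively, so both meet $A'_x$. By (S2) and (S3), the set $B^*\cap C^*\cap A'_x$ contains an element $b$ with $\{b\}$ stable in $A_x$. Claim 1 gives $b\in B+'r=B$ and $b\in B+'r+'p=C$. This proves Claim 2.

Now take any finite tree-shaped instance made of copies of restricted constraints. Call a solution *good* if every copy of a variable $x$ takes a value in every $B$ with $(x,B)\in\mathcal S$. Each single requirement defines a stable subalgebra of the solution algebra of the tree.

Any two requirements can be met together. Indeed, propagating one set along the connecting path gives either a full domain or a member of $\mathcal S$. So it meets the other set, by Claim 2. The values on the path then extend to the whole tree. By (S2), the good solutions form a nonempty stable subalgebra.

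For a tree rooted at a copy of $x$, the root values of good solutions thus form a stable subalgebra of $A'_x$. Gluing two trees at their roots intersects these subalgebras. So some tree attains a least one, $A''_x$. Attach these trees to the coordinates of a constraint, and root the result at any one coordinate. This shows that the constraint, restricted to the sets $A''_x$, projects onto each of them. Finally, $A''_x\subseteq B\subsetneq A'_x$ for $(x,B)\in\mathcal S$, contradicting minimality. ∎

The instance in this proof has size polynomial in $|V|$ and $|M|$, and its language has bounded width. So we can compute one such $\rho$ in polynomial time from $V$ and $M$ alone.

#### 4.1.2 The Algorithm

Assume $\varepsilon\le1/4$. Put $J=\lceil\log_2(1/\varepsilon)\rceil+1$ and $s_j=2^{j-J}\varepsilon$. Then $s_1\le\varepsilon^2$ and $s_J=\varepsilon$.

**Definition 4.2 (Algorithm for bounded width).** On a satisfiable instance $\mathcal I=(V,\mathcal C)$, do the following.

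1. Independently draw $U_c\sim\mathrm{Unif}[0,1]$ for each $c\in\mathcal C$, a threshold $t_0\sim\mathrm{Unif}[1-3\varepsilon,1-2\varepsilon]$, and offsets $t_j-t_0\sim\mathrm{Unif}[s_j,2s_j]$ for $1\le j\le J$. Let $\mathcal I_j$ consist of the constraints with $U_c\le t_j$. Let $D_j(v)$ be the set of values of $v$ in solutions of $\mathcal I_j$.
2. Rank the *roots* $r=(u,b)\in V\times\Sigma$ uniformly at random. Call $r$ *alive at $j$* if $b\in D_j(u)$. Let $Y_r(v)$ be the set of values of $v$ in the solutions of $\mathcal I_0$ with $u=b$. Put
$$\mathcal R_j(v,B)=\{r:\ r\text{ is alive at }j\text{ and }Y_r(v)\subseteq B\}.$$
3. Call $v$ *bad* if $D_0(v)\ne D_1(v)$. If $v$ is bad or occurs in no constraint of $\mathcal I$, output a fixed value.
4. Otherwise output $\rho(v,D_0(v),\kappa_v)$, where, in lexicographic order,
$$\kappa_v(B)=\min\{(J-j,\mathrm{rank}(r)):1\le j\le J,\ r\in\mathcal R_j(v,B)\}.$$

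All these sets can be computed in polynomial time, because a bounded-width core with constants is tractable. Observe that
$$\mathcal R_j(v,B)\ne\emptyset\iff B\cap D_j(v)\ne\emptyset .\tag{2}$$
For one direction, use a root $(v,b)$. For the other, use a solution of $\mathcal I_j$ that realizes $r$. Thus $\kappa_v$ is well defined when $v$ is not bad. Disjoint sets get different values because $Y_r(v)\neq\emptyset$ for roots that are alive.

*Proof of Theorem 1.2(1).* For fixed $U=(U_c)_c$, let $\theta(v,B)\in[0,\infty]$ be the least $t$ such that the constraints with $U_c\le t$ have no solution with $v\in B$.

*Approximation.* A variable $v$ is bad only if $t_0<\theta(v,\{b\})\le t_0+2s_1$ for some $b$. This has probability at most $2|\Sigma|\varepsilon$.

Suppose $c\in\mathcal I_0$ has no bad variable. Let $R$ be the projection of the solution set of $\mathcal I_0$ onto the distinct variables of $c$. If $Y_r(v)\subseteq B$, then $Y_r(v')$ lies in the image of $B$ under $R$, for any other variable $v'$ of $c$. So $R$ is compatible with the profiles, and the output satisfies $c$.

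Hence each constraint is violated with probability at most $(3+2r_\Gamma|\Sigma|)\varepsilon$. Rescaling $\varepsilon$ gives the required guarantee.

*Sensitivity.* Couple the runs on $\mathcal I$ and $\mathcal I-c$ by sharing all randomness. Variables isolated in $\mathcal I$ do not change, and deleting $c$ isolates at most $r_\Gamma$ more. There are at most $r_\Gamma|\mathcal C|$ non-isolated variables. Define the *state* of such a variable $v$ to be "bad" or its profile. It suffices to show that the expected number of constraints whose deletion changes the state of $v$ is $O(\varepsilon^{-1}J\log n)$.

Delete $c$ in stages, removing it from $\mathcal I_0,\mathcal I_1,\dots,\mathcal I_J$ in turn. At stage $i$ we compare two configurations. In both, $c$ is absent from $\mathcal I_j$ for $j<i$ and present for $j>i$. They differ in whether $c\in\mathcal I_i$. This comparison does not involve $U_c$, and summing over all $i$ covers every possible value of $U_c$. By (2), stage $i$ changes the state only if one of the following happens.

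- (i) The set $D_i(v)$ changes.
- (ii) For some $B$ and some $j\ge1$ with $i\in\{0,j\}$, the set $\mathcal R_j(v,B)$ is nonempty in both configurations and its first root changes. Moreover, if $j<J$, then $c$ and the constraints with $U_{c'}\le t_0+4s_j$ together exclude $v\in B$.

In (ii), $j$ is the largest index with $B\cap D_j(v)\ne\emptyset$, and we used $t_{j+1}\le t_0+4s_j$.

Neither event depends on $U_c$, which is uniform on $[0,1]$. So when integrating over $t_i$, we may substitute $t_i=U_c$ and weight by the density at that point. After this substitution, the sum over $c$ counts, for fixed $U$, the changes that occur as $t_i$ sweeps past the values $U_c$.

Event (i) involves only the threshold $t_i$, whose density is at most $1/\varepsilon$. A sweep changes $D_i(v)$ at most $|\Sigma|$ times. So (i) contributes at most $|\Sigma|/\varepsilon$ for each $i$.

For fixed $B$, $j$ and $i$, event (ii) involves only the thresholds $t_0<t_j$. Their joint density is at most $1/(\varepsilon s_j)$. If $j<J$, the substitution and (2) give
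$$t_0<t_j<\theta(v,B)\le t_0+4s_j .$$
If $j=J$, both thresholds lie in $[1-3s_J,1]$. In either case, the threshold that is not swept is confined to an interval of length $4s_j$ determined by $U$.

Fix that threshold. Increasing $t_0$ only enlarges $\mathcal R_j(v,B)$, and increasing $t_j$ only shrinks it. So the sweep produces a chain of sets of roots that is independent of the ranking. Along a chain of nonempty sets, the expected number of changes of the first element is at most $\sum_{k\le n|\Sigma|}1/k=O(\log n)$. Event (ii) therefore contributes
$$\frac{4s_j}{\varepsilon s_j}\,O(\log n)=O(\varepsilon^{-1}\log n).$$
There are $O(J)$ choices of $(B,j,i)$, which completes the proof. ∎

### 4.2 Proof of the Lower Bound

*Proof of Theorem 1.2(2).* Take $p$ and $\xi$ from Theorem 2.1(2). Panteleev and Kalachev [PK, Theorem 1] give, for infinitely many $N$, a linear code in $\mathbb F_p^N$ with the following properties. It has dimension $k\ge N/4$ and distance at least $\delta N$, for a constant $\delta>0$. It has $\Theta(N)$ nonzero parity checks of bounded weight. A word violating $b$ checks is within distance $O(b)$ of the code. We may assume that the first $k$ coordinates form an information set.

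Choose $\sigma\in\mathbb F_p^k$ uniformly. Consider the solvable system consisting of the checks and of $k$ *pins*, where pin $i$ sets coordinate $i$ to $\sigma_i$. Write each coordinate as a sum of three new unknowns. The solution set $S$ of each equation then projects onto $\mathbb F_p^2$ on any two of its unknowns.

*The instance.* We use the indicator construction [BBKO]. Each unknown $u$ gets a table $F_u$ of variables indexed by $\Sigma^{\mathbb F_p}$. Each equation gets a table $F_S$ indexed by $\Sigma^S$, with constraints stating that $F_S$ is a polymorphism. Identify $F_S(\mathbf a\circ\pi_u)$ with $F_u(\mathbf a)$, where $\pi_u:S\to\mathbb F_p$ is the projection. For each $b\in\Sigma$, identify all entries indexed by the constant tuple $b$ into one *global* variable.

By the projection property, the nonconstant entries of the tables $F_u$ remain distinct variables. Name the private variables of pin $i$ independently of $\sigma_i$. The resulting instance $\mathcal J$ has $\Theta(N)$ variables and $m=O(N)$ constraints. A solution $x$ of the system yields a solution of $\mathcal J$, by evaluating each index of each table at $x$.

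*Decoding.* Given $\alpha\in\Sigma^\Sigma$ and an assignment $y$, read each $F_u$ from $y$ with the global values replaced by $\alpha$. Decode $u$ as $\sum_s\xi(F_u)_s\,s$, or as $0$ if $F_u$ is not a polymorphism. Summing the triples gives a word $z^\alpha(y)\in\mathbb F_p^N$. For fixed $\alpha$, changing one variable changes at most one coordinate of this word.

Let $z(y)$ be the word obtained from the actual global values of $y$. It satisfies each equation whose constraints hold in $y$. Indeed, the decoded tuple is $\sum_{\mathbf s\in S}\xi(F_S)_{\mathbf s}\,\mathbf s$, an affine combination of points of $S$.

*Test functions.* Put $\beta=|\Sigma|^{-|\Sigma|}/20$. Call a codeword $\mu$ *near* if $\mu_i\ne\sigma_i$ for at most $\beta k$ indices $i\le k$. Define
$$g_i(y)=\max_{\alpha}\ \max_{\mu\text{ near},\ \mu_i\ne\sigma_i}\Big(1-\frac{3\,d_{\mathrm H}(z^\alpha(y),\mu)}{\delta N}\Big)_+ ,$$
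where an empty maximum is $0$. For each $\alpha$, at most one codeword gives a positive term. Hence $\sum_ig_i(y)\le k/20$ for every $y$.

Give the constraints of pin $i$ exposure $\tau_i$, and all other constraints exposure $0$. Choose a constant $T$ so that, at exposure $T$, a pin is completely deleted with probability at least $0.99$. Since $\Pr[\tau_i=0]\ge1/2$, we have $\frac1k\sum_i\mathbb E[g_i\mid\tau_i=0]\le0.1$.

Now set $\tau_i=T$. In expectation, $z(y)$ violates at most $\varepsilon m+\eta k+1$ equations. Take the constants $\varepsilon$ and $\eta$ small, and $N$ large. Then, with probability at least $0.99$, the codeword $\mu$ closest to $z(y)$ is near and lies within distance $\delta N/30$ of it.

Given that pin $i$ is completely deleted, $y$ is independent of $\sigma_i$. In that case $\mu_i\ne\sigma_i$ with probability at least $1/2$. Thus
$$\mathbb E[g_i\mid\tau_i=T]\ge0.9\,(0.495-0.01)>0.4 .$$
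Lemma 2.3, with $d=k$, $f_i=-g_i$ and $\Lambda=\delta N/3$, gives $K=\Omega(N)$. ∎

### 4.3 Tightness of the Upper Bound

Let $\Gamma_3$ be the language on $\{-1,0,1\}$ with the three relations
$$\mathrm{NEG}=\{(x,y):y=-x\},\qquad Q_s=\{(g,x,y):x,y\in\{\pm1\},\ \text{and }g\ne0\text{ or }y=sx\}\quad(s=\pm1).$$

**Lemma 4.3.** *$\Gamma_3$ has bounded width.*

*Proof.* For $k\ge3$, let $f(x_1,\dots,x_k)$ be the sign of $\sum_jx_j$ if this sum is nonzero. Otherwise let it be the first nonzero argument, or $0$ if there is none. The operation $f$ is odd, and it vanishes only on the zero tuple. Hence it preserves $\mathrm{NEG}$ and both $Q_s$. On a tuple with one $y$ and $k-1$ copies of $x$, its value is $x$ if $x\ne0$, and $y$ otherwise. So Theorem 2.1(1) applies. ∎

*Proof of Theorem 1.3.* We use the non-bipartite $6$-regular Ramanujan graphs of [LPS], indexed by the primes congruent to $1$ modulo $20$. For every large $d$ they provide a graph $F$ with $2^d\le|V(F)|=O(2^d)$, girth $\Omega(d)$, and least eigenvalue at least $-2\sqrt5$.

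Keep each edge of $F$ independently with probability $q$. The expected number of surviving cycles is at most $|V(F)|\sum_{k\ge\mathrm{girth}}(6q)^k$. Fix a constant $q>0$ that makes this at most $0.1$. Let $L$ be the largest odd integer not exceeding $\delta/\varepsilon$, where $\delta>0$ is a small constant and $\varepsilon\le\delta$. Put $T=\ln(1/q)/L$.

*The instance.* Build $\mathcal J$ as follows.

- Take a *hub* variable for each $v\in\{0,1\}^d$. Join it by $\mathrm{NEG}$ to $dL$ leaves $(v,l)$.
- For each $i\in[d]$ and $s=\pm1$, take a copy $F_{i,s}$ of $F$ with every edge replaced by a path of $L$ constraints $\mathrm{NEG}$.
- For each cube edge $\{v,v+e_i\}$ and each $s$, add $Q_s(g,v,v+e_i)$. Here $g$ is an original vertex of $F_{i,s}$, distinct for distinct cube edges.
- Draw independent uniform signs $\sigma_i$. Thin $F_{i,-\sigma_i}$ by keeping each constraint with probability $e^{-T}$, conditioned on obtaining a forest.

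To satisfy $\mathcal J$, give hub $v$ the value $\prod_i\sigma_i^{v_i}$ and its leaves the opposite value. Set each $F_{i,\sigma_i}$ to zero, and color each forest properly with $\pm1$. The instance has $O(d2^dL)$ variables and $m=O(d2^dL)$ constraints.

Give the constraints of $F_{i,\sigma_i}$ exposure $\tau_i$, and all others exposure $0$. Take $\eta=1/2$ and
$$f_i(y)=\frac{\sigma_i}{d2^dL}\sum_{v,l}y_{(v,l)}\,y_{(v+e_i,l)},\qquad\Lambda=d2^dL/4 .$$

*Erased walls.* At $\tau_i=T$, each subdivided edge of $F_{i,\sigma_i}$ survives with probability $q$. So this copy becomes a forest with probability at least $0.9$. Given that event, $F_{i,1}$ and $F_{i,-1}$ are independent and identically distributed, and the instance is independent of $\sigma_i$. Hence $\mathbb E[f_i\mid\tau_i=T]\le0.1$.

*Intact walls.* Suppose $\tau_i=0$. Let $\nu_i$ count the violated constraints in $F_{i,\sigma_i}$ and among the constraints $Q_{\sigma_i}$ of direction $i$. The eigenvalue bound gives
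$$(6-2\sqrt5)\,|\{g\in V(F):y_g\ne0\}|\le\sum_{gg'\in E(F)}(y_g+y_{g'})^2 .$$
Since $L$ is odd, a nonzero term on the right requires a violated constraint on the corresponding path. Each term is at most $4$. Therefore all but $3\nu_i$ cube edges of direction $i$ satisfy $y_vy_{v+e_i}=\sigma_i$.

With $\nu$ denoting the total number of violated constraints, we obtain
$$1-f_i(y)\le\frac{12\,\nu_i}{2^d}+\frac{4\,\nu}{d2^dL}.$$
The counts $\nu_i$ concern disjoint sets of constraints, so $\sum_i\mathbb E[\nu_i\mid\tau_i=0]\le2\varepsilon m$. It follows that
$$\frac1d\sum_i\mathbb E[1-f_i\mid\tau_i=0]=O(\varepsilon L)=O(\delta),$$
which is at most $0.1$ for small $\delta$.

Lemma 2.3 now gives $K=\Omega(d/T)=\Omega(dL)$. As $L\le\sqrt n$, we can take $d=\Theta(\log n)$. ∎

## 5 Conclusions and Open Problems

Bounded width characterizes stable approximability over every finite domain. For small fixed $\varepsilon$, the hardest bounded-width languages have average sensitivity $\Theta(\log n)$. For Boolean languages, the optimal dependence on $n$ is now known up to a factor $\log\log n$. Three questions remain.

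- For $2$-coloring and $2$-SAT, is the right order $\log n$, $\log n/\log\log n$, or something in between? Our loss comes from the $\Theta(\log\log n)$ rounds used to isolate a wall.
- Can the factor $\log(2/\varepsilon)$ be removed from Theorem 1.2(1)?
- Which non-Boolean languages admit average sensitivity independent of $n$? For languages containing equality, Theorem 3.2 shows that symmetric polymorphisms of all arities are necessary.
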